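\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\convd}{\stackrel{d}{\to}}

\title{Monitoring a Time Series of Wigner Matrices:\\ A Short Proof by Time Inversion}
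\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem of D\"ornemann, Kokoszka, Kutta and Lee for a self-normalized detector that monitors the largest eigenvalues of a stream of deformed Wigner matrices. After an inversion of time, the infinite monitoring period becomes the unit interval. A single elementary bound on cumulants then yields both the finite-dimensional limits and tightness. No coupling, quantitative invariance principle, maximal inequality or separate tail bound is needed. The theorem is obtained at full strength, and the same viewpoint shows that the test is consistent however late the phase transition occurs.
\end{abstract}

\section{Introduction}\label{s:i}

We consider a stream of $n\times n$ random matrices
\begin{equation}\label{e:model}
\bM_t:=s_t\,\bx_t\bx_t^\top+\bW_t/\sqrt n,\qquad t=1,2,\ldots,
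\end{equation}
in which a rank one signal is hidden in Wigner noise. \citet{DKKL}, henceforth DKKL, proposed a sequential test for the event that the signal becomes strong enough to be visible in the spectrum. Their main result, Theorem~5 of that paper, states that in the absence of such a transition the supremum of their detector over all times has a pivotal limit. Two features make this delicate. The eigenvalues form a triangular array whose moments are not known to stay bounded as $n$ grows, and monitoring never ends. Our goal is a proof in which one estimate deals with both.

\textbf{Deformed Wigner matrices} A real symmetric matrix $\bW=(w_{ij})$ is called a Wigner matrix if its entries on and above the diagonal are independent, with
\[
\E w_{ij}=0,\qquad \E w_{ij}^2=\sigma^2+\delta_{ij}c,\qquad \E|w_{ij}|^p\le c_p\quad(p\ge3).
\]
The constants $\sigma>0$, $c>-\sigma^2$ and $c_p$ do not depend on $n$ or $t$; in the statistical model of DKKL, $c>0$. We write $\lambda(\cdot)$ for the largest eigenvalue. For a unit vector $\bx$ and fixed $s\ge 0$, the eigenvalue $\lambda(s\bx\bx^\top+\bW/\sqrt n)$ approaches $2\sigma$ in the \emph{subcritical} case $s<\sigma$, and a larger value in the \emph{supercritical} case $s>\sigma$.

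\textbf{Statistical model} Fix probability measures $\PR^{(1)}$ and $\PR^{(2)}$ whose supports are compact subsets of $[0,\sigma)$ and of $(\sigma,\infty)$, respectively. For each $n$, we are given a time series
\begin{equation}\label{e:series}
\big(\bW_t,\bx_t^{(1)},s_t^{(1)},\bx_t^{(2)},s_t^{(2)}\big)_{t\in\Z},\qquad s_t^{(j)}\sim\PR^{(j)}.
\end{equation}
Let $\lambda_t^{(j)}$ be the largest eigenvalue of \eqref{e:model} when the signal is $(s_t^{(j)},\bx_t^{(j)})$. We observe $\lambda_t=\lambda_t^{(1)}$ for $t\le m+k^*$, and $\lambda_t=\lambda_t^{(2)}$ afterwards. Here $m$ is the size of the training sample and $k^*\ge0$ is deterministic. The hypotheses are
\[
\mathsf H_0:\ k^*=\infty,\qquad \mathsf H_1:\ k^*<\infty .
\]

\textbf{Main contributions} The proof rests on three observations.
\begin{enumerate}
\item Every moment of $n^{2/3}(\lambda_t^{(1)}-2\sigma)$ grows more slowly than any power of $n$. So the eigenvalues can be centered at their true mean and summed without truncation.
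\item Such growth is harmless for cumulants, because each cumulant of order $r\ge3$ of a normalized sum gains a factor $m^{1-r/2}$. This gives Gaussian limits and a fourth moment bound that holds at all times.
\item In the variable $u=m/(m+k)$, the detector is a process on $[0,1]$. The same fourth moment bound makes it tight, so late times need no argument of their own.
\end{enumerate}
Apart from textbook probability, we use only rigidity and the isotropic local law for a single \emph{undeformed} Wigner matrix. No result of DKKL is used.

Section~\ref{s:lit} discusses earlier work, and Section~\ref{s:mt} defines the detector and states the results. All proofs are in the Supplement, Section~\ref{s:p}.

\section{Related research}\label{s:lit}

The tools used below are classical, and we record here where they come from.

\textbf{Monitoring} Testing after a training period goes back to \citet{CSW}. The detector of DKKL combines the CUSUM statistic of \citet{HHKS} with self-normalization, which was used for monitoring by \citet{CNY}. An infinite horizon is usually handled by a weighted approximation with Brownian motion, as in \citet{GKD}, or by a H\'ajek--R\'enyi inequality.

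The only earlier proof of the theorem that we know is that of DKKL. They truncate the eigenvalues and couple the partial sums with a Brownian motion on a growing interval. This uses the quantitative invariance principle of \citet{Haf}, the removal of a variance time change, and several moment and maximal inequalities. Two further ranges of late times are then treated separately. We keep their idea of dividing by an $n$-dependent variance that need not converge. Their coupling theorem is of independent interest; we neither need nor reprove it.

\textbf{Time inversion and cumulants} Invariance principles for running means on an infinite horizon, and their link with time inversion, appear for independent variables and reversed martingales in \citet{Mul}, \citet{Loy} and \citet{Wel}. The method of cumulants is surveyed by \citet{DJS}. Splitting a product of dependent variables at the largest gap in time is a standard device, see e.g.\ \citet{DL}, and \citet{Fer} uses cumulant bounds to obtain functional limit theorems. Our contribution is to combine these ideas for the array at hand.

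\textbf{Random matrix theory} DKKL derive the concentration of the subcritical eigenvalue from results on deformed ensembles by \citet{LS} and \citet{KY17}. We locate it through the scalar $\bx^\top(E-\bH)^{-1}\bx$, where $\bH$ is the normalized noise. This follows \citet{BGN} and \citet{KY13}, and DKKL point to the same route for the supercritical case.

\section{Calibrating the detector in the subcritical regime}\label{s:mt}

\subsection{Notation and mathematical preliminaries}

\textbf{Notation} We write $\|\cdot\|_p$ for the $L^p$ norm. Constants implied by $\lesssim$ and $\asymp$ may depend on the fixed parameters of the model and on fixed exponents, but not on $m$, $n$ or time arguments. The symbol $m^{o(1)}$ stands for a deterministic quantity that is $\lesssim m^\delta$ for every $\delta>0$, and likewise for $n^{o(1)}$. All estimates are meant for large $m$ and $n$.

\textbf{$\phi$-mixing time series} Let $\phi(h)$ be the supremum of $|\PR(A'\mid A)-\PR(A')|$ over $n$, over events $A$ of positive probability determined by \eqref{e:series} at times $t\le0$, and over events $A'$ determined by it at times $t\ge h$. If $U$ and $V$ are measurable with respect to these two stretches of time, then $|\Cov(U,V)|\lesssim\phi(h)^{1/2}\|U\|_4\|V\|_4$. This is the inequality of \citet{Dav}, which holds even with the smaller strong mixing coefficient. If $\phi(h)\lesssim a^h$, we thus have
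\begin{equation}\label{e:cov}
|\Cov(U,V)|\lesssim a^{h/2}\|U\|_4\|V\|_4,\qquad h\ge0,
\end{equation}
where the case $h=0$ is the Cauchy--Schwarz inequality.

\textbf{Kolmogorov's criterion} Continuous processes $Z_m$ on $[0,1]$ with $Z_m(0)=0$ and $\E|Z_m(v)-Z_m(u)|^4\lesssim|v-u|^{3/2}$ form a tight sequence in $\mathcal C[0,1]$; see \citet[Theorem~12.3]{Bil}.

\textbf{The local semicircle law} For a Wigner matrix $\bW$, put
\[
\sigma_n:=(\sigma^2+c/n)^{1/2}=\sigma+O(1/n),\qquad \bH:=\bW/(\sigma_n\sqrt n).
\]
The variances of the entries of $\bH$ are $\asymp1/n$ and add up to one in each row, and all moments of the entries of $\sqrt n\,\bH$ are bounded. So $\bH$ is a generalized Wigner matrix in the sense of \citet[Section~2.2]{BEKYY}. Let $g(z)=(2\pi)^{-1}\int_{-2}^2(z-\nu)^{-1}\sqrt{4-\nu^2}\,d\nu$. This function is continuous on the closed upper half-plane, with $|g|\le1$ and $g(2)=1$.

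Fix $\eps\in(0,1/6)$ and $D>0$. For all $n\ge n_0(\eps,D)$, every deterministic unit vector $\bx$ and every $z=E+\mathrm i n^{-2/3}$ with $E\in[2,4]$, we have, with probability at least $1-n^{-D}$,
\begin{equation}\label{e:local}
|\lambda(\bH)-2|\le n^{\eps-2/3},\qquad
\big|\bx^\top(z-\bH)^{-1}\bx-g(z)\big|\le n^{\eps-1/6}.
\end{equation}
The first bound is eigenvalue rigidity \citep[Theorem~7.6]{EKYY}, in the form recorded at the end of Section~2.2 of \citet{BEKYY}. The second is Theorem~2.12 of the latter paper. By conditioning, the statement extends to a random $\bx$ independent of $\bW$.

\subsection{Statistical methodology}

\textbf{The self-normalized detector} With $\bar\lambda_j:=j^{-1}\sum_{t=1}^j\lambda_t$, the CUSUM statistic of DKKL is
\begin{equation}\label{e:D}
D_m(k):=\frac{n^{2/3}\sqrt m}{m+k}\bigg(\sum_{t=m+1}^{m+k}\lambda_t-\frac km\sum_{t=1}^m\lambda_t\bigg)
=n^{2/3}\sqrt m\,\big(\bar\lambda_{m+k}-\bar\lambda_m\big).
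\end{equation}
Their normalizer and detector are
\[
V_m:=\frac{n^{2/3}}{m^{3/2}}\sum_{t=1}^m\bigg|\sum_{j=1}^t\lambda_j-\frac tm\sum_{j=1}^m\lambda_j\bigg|,
\qquad \Gamma_{n,m}(k):=\frac{D_m(k)}{V_m}.
\]
The event $V_m=0$ will turn out to have vanishing probability, so the value given to $\Gamma_{n,m}$ on it is immaterial.

\textbf{Test statistic} For a standard Brownian motion $B$, let
\begin{equation}\label{e:L}
L:=\sup_{0\le x<\infty}\frac{[B(1+x)-B(1)]-xB(1)}{(1+x)\,J},\qquad J:=\int_0^1|B(u)-uB(1)|\,du .
\end{equation}
An alarm is raised as soon as $\Gamma_{n,m}(k)$ exceeds the $(1-\alpha)$-quantile $q_{1-\alpha}$ of $L$.

\subsection{Theoretical analysis}

We first control a single eigenvalue, then the partial sums, and finally the detector.

\textbf{Moments of eigenvalues} Put $\xi_t:=n^{2/3}(\lambda_t^{(1)}-2\sigma)$.

\begin{assumption}\label{a:1}
For all $n,t,j$, the vector $\bx_t^{(j)}$ has length one, and $\bW_t$ is a Wigner matrix independent of $(s_t^{(j)},\bx_t^{(j)})$.
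\end{assumption}

\begin{lemma}[Moment bound]\label{l:mom}
Under Assumption~\ref{a:1}, $\|\xi_0\|_p\le n^{o(1)}$ for every $p\ge1$.
\end{lemma}

\textbf{The long-run variance} DKKL express non-degeneracy through truncated eigenvalues. For $\eps>0$, they set
\[
\Lambda_t:=\{|\xi_t|<n^\eps\},\qquad Y_t:=\I\{\Lambda_t\}\big(\xi_t-\E[\xi_0\mid\Lambda_0]\big),\qquad
\tau^{(n)}:=\sum_{h\in\Z}\E[Y_0Y_h].
\]

\begin{assumption}\label{a:2}
We have $n=n_m$ and $m\asymp n^\theta$ for some $\theta\in(0,\infty)$.
\end{assumption}

\begin{assumption}\label{a:3}
\begin{itemize}
\item[i)] For each $n$, the series \eqref{e:series} is strictly stationary, and $\phi(h)\lesssim a^h$ for some $a\in(0,1)$.
\item[ii)] For some $\eps>0$, $\liminf_{n\to\infty}\tau^{(n)}>0$.
\end{itemize}
\end{assumption}

These are the hypotheses of DKKL, except that they impose ii) for all small $\eps$. The truncated variables play no role beyond the next lemma.

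\begin{lemma}[Long-run variance]\label{l:var}
Under Assumptions~\ref{a:1} and \ref{a:3}, the quantity $\omega_n^2:=\sum_{h\in\Z}\Cov(\xi_0,\xi_h)$ satisfies $\omega_n^2=\tau^{(n)}+o(1)$ and $1\lesssim\omega_n\le n^{o(1)}$.
\end{lemma}

\textbf{Partial sums and time inversion} Define
\[
X_t:=\frac{\xi_t-\E\xi_0}{\omega_n},\qquad
P_m(x):=\sqrt m\int_0^xX_{\lceil my\rceil}\,dy,\qquad
Q_m(u):=uP_m(1/u),
\]
for $x\ge0$ and $u\in(0,1]$, and let $Q_m(0):=0$. Thus $P_m$ is the polygonal partial sum process, while $Q_m$ records the running means:
\begin{equation}\label{e:Q}
Q_m(m/j)=\frac{\sqrt m}{j}\sum_{t=1}^jX_t,\qquad j\ge m .
\end{equation}
Since $P_m$ is affine between its grid points, $Q_m$ is affine between consecutive points $m/j$. For fixed $m$, the right side of \eqref{e:Q} tends to zero almost surely as $j\to\infty$, by the ergodic theorem. Hence $Q_m\in\mathcal C[0,1]$. Its Gaussian counterpart is $\tilde B(u):=uB(1/u)$, with $\tilde B(0):=0$, which is again a Brownian motion.

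\begin{theorem}[Joint convergence]\label{t:joint}
Under Assumptions~\ref{a:1}--\ref{a:3}, $(P_m,Q_m)\convd(B,\tilde B)$ in $\mathcal C[0,1]\times\mathcal C[0,1]$.
\end{theorem}

The main theorem of DKKL now follows by continuous mapping.

\begin{theorem}[Limit under $\mathsf H_0$]\label{t:main}
Under Assumptions~\ref{a:1}--\ref{a:3} and $\mathsf H_0$,
\[
\sup_{1\le k<\infty}\Gamma_{n,m}(k)\convd L,\qquad m\to\infty .
\]
\end{theorem}

We also recover the guarantees for the test. In part (b), DKKL assume that $k^*$ grows polynomially in $m$; this is not needed.

\begin{corollary}\label{c:test}
Let Assumptions~\ref{a:1}--\ref{a:3} hold and let $\alpha\in(0,1)$. As $m\to\infty$, the probability $\PR(\sup_{k\ge1}\Gamma_{n,m}(k)>q_{1-\alpha})$ tends
\begin{itemize}
\item[(a)] to $\alpha$ under $\mathsf H_0$;
\item[(b)] to $1$ under $\mathsf H_1$, for any sequence of finite change points $k^*=k_m^*$.
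\end{itemize}
\end{corollary}

\begin{remark}
The proofs use Assumption~\ref{a:2} only through $n\to\infty$ and $\log n\lesssim\log m$. They also apply verbatim if geometric $\phi$-mixing is replaced by strong mixing, uniformly in $n$, with coefficients that decay faster than every power of $h$.
\end{remark}

\newpage
\begin{center}
\LARGE\textbf{Supplement}
\end{center}

\section{Proofs}\label{s:p}

Sections~\ref{ss:lem} and \ref{ss:aux} prove the lemmas and do not rely on the sections before them. Section~\ref{ss:cor} is not needed for Theorem~\ref{t:main}.

\subsection{Proof of Theorem \ref{t:joint}}

Let $\gamma(h):=\E[X_0X_h]$. Lemmas~\ref{l:mom} and \ref{l:var} and Assumption~\ref{a:2} give
\[
\E X_0=0,\qquad \sum_{h\in\Z}\gamma(h)=1,\qquad \|X_0\|_p\le m^{o(1)}\quad\text{for every }p .
\]
Write $\kappa_r$ for the $r$th cumulant. By multilinearity, stationarity and Lemma~\ref{l:cum} below, for $r\ge2$ and any finitely supported weights $(b_t)$,
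\begin{equation}\label{e:kappa}
\bigg|\kappa_r\bigg(\frac1{\sqrt m}\sum_tb_tX_t\bigg)\bigg|\le m^{-r/2+o(1)}\max_t|b_t|^{r-1}\sum_t|b_t| .
\end{equation}

\textbf{Increments} Let $0\le x<y<\infty$, $d:=y-x$ and $\Delta:=P_m(y)-P_m(x)$. Then $\Delta=m^{-1/2}\sum_tb_tX_t$, where $b_t\in[0,1]$ is the length of $[mx,my]\cap[t-1,t]$, and $\sum_tb_t=md$. Since $\sum_h\gamma(h)=1$,
\[
d-\E\Delta^2=\frac1m\sum_{h\in\Z}\gamma(h)\sum_tb_t(1-b_{t+h}).
\]
The nonzero weights occupy consecutive indices and equal one, except possibly at the two ends. So the inner sum lies in $[0,|h|+2]$. As $|\gamma(h)|\le a^{|h|/2}m^{o(1)}$ by \eqref{e:cov}, we get
\begin{equation}\label{e:two}
|\E\Delta^2-d|\le m^{-1+o(1)} .
\end{equation}
Next, we claim that, uniformly in $0\le x<y<\infty$,
\begin{equation}\label{e:four}
\E\Delta^4\lesssim d^2+d^{3/2}.
\end{equation}
By \eqref{e:kappa} and \eqref{e:two},
\[
\E\Delta^4=3(\E\Delta^2)^2+\kappa_4(\Delta)\lesssim d^2+m^{-3/2}+m^{-1/2}d,
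\]
which proves \eqref{e:four} if $d\ge1/m$. If $d<1/m$, Minkowski's inequality gives $\E\Delta^4\le m^2d^4\|X_0\|_4^4\lesssim m^{5/2}d^4\le d^{3/2}$.

\textbf{Finite-dimensional distributions} By \eqref{e:two} and polarization, $\E[P_m(x)P_m(y)]\to\min(x,y)$ for all $x,y\ge0$. A fixed linear combination of values of $P_m$ has the form $m^{-1/2}\sum_tb_tX_t$ with $\max_t|b_t|\lesssim1$ and $\sum_t|b_t|\lesssim m$. By \eqref{e:kappa}, its cumulant of order $r\ge3$ is at most $m^{1-r/2+o(1)}$ in absolute value, and tends to zero. The method of moments and the Cram\'er--Wold device show that the finite-dimensional distributions of $P_m$ on $[0,\infty)$ converge to those of $B$. Since $Q_m(u)=uP_m(1/u)$, those of $(P_m,Q_m)$ converge to those of $(B,\tilde B)$.

\textbf{Tightness} Kolmogorov's criterion applies to $P_m$ on $[0,1]$ by \eqref{e:four}. For $Q_m$, let $0<u<v\le1$ and write
\[
Q_m(v)-Q_m(u)=(v-u)P_m(1/v)-u\big[P_m(1/u)-P_m(1/v)\big].
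\]
We apply \eqref{e:four} to both terms, with $d=1/v\ge1$ and with $d=1/u-1/v\le(v-u)/u^2$:
\[
\E|Q_m(v)-Q_m(u)|^4\lesssim\frac{(v-u)^4}{v^2}+u^4\bigg[\frac{(v-u)^2}{u^4}+\frac{(v-u)^{3/2}}{u^3}\bigg]\le3(v-u)^{3/2}.
\]
For $u=0$ only the first term is present, and the same bound holds. So the criterion applies to $Q_m$ as well, and the pair is tight. \qed

\subsection{Proof of Theorem \ref{t:main}}

Under $\mathsf H_0$, \eqref{e:D} and \eqref{e:Q} give $D_m(k)/\omega_n=Q_m(m/(m+k))-Q_m(1)$. Because $Q_m$ is continuous, and affine between the points $m/j$, we have the exact identities
\begin{align*}
\sup_{k\ge1}\frac{D_m(k)}{\omega_n}&=\max_{0\le u\le m/(m+1)}Q_m(u)-Q_m(1),\\
\frac{V_m}{\omega_n}&=\frac1m\sum_{t=1}^m\Big|P_m(t/m)-\frac tmP_m(1)\Big| .
\end{align*}
Replace the range of the maximum by $[0,1]$, and the Riemann sum by its integral. The errors are bounded by the moduli of continuity, at $1/m$, of $Q_m$ and of $u\mapsto P_m(u)-uP_m(1)$. They are $o_P(1)$ by tightness. Theorem~\ref{t:joint} therefore yields
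\[
\bigg(\sup_{k\ge1}\frac{D_m(k)}{\omega_n},\ \frac{V_m}{\omega_n}\bigg)\convd\Big(\max_{0\le u\le1}\tilde B(u)-\tilde B(1),\ J\Big).
\]
Since $J>0$ almost surely, the ratio of the two coordinates converges too, and $\omega_n$ cancels. The substitution $u=1/(1+x)$ gives
\[
\tilde B(u)-\tilde B(1)=\frac{[B(1+x)-B(1)]-xB(1)}{1+x},
\]
so the limit of the ratio is $L$. \qed

\subsection{Proof of Corollary \ref{c:test}}\label{ss:cor}

(a) The bridge $(B(u)-uB(1))_{u\le1}$ is uncorrelated with $(B(x))_{x\ge1}$, and hence independent of $\tilde B$ on $[0,1]$. By time reversal and the reflection principle, $L$ is distributed as $|N|/J$, with $N$ standard normal and independent of $J$. This law is continuous, so (a) follows from Theorem~\ref{t:main}.

(b) Let $s_0>\sigma$ be the smallest point of the support of $\PR^{(2)}$, and fix $E\in(2,4)$ with $g(E)>\sigma/s_0$. Take $(\bW,s,\bx)=(\bW_0,s_0^{(2)},\bx_0^{(2)})$ and work on the event \eqref{e:local}, with $\eps=1/12$ and $D=2$. There $E>\lambda(\bH)$, so
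\[
q:=\bx^\top(E-\bH)^{-1}\bx\ge\operatorname{Re}\,\bx^\top(z-\bH)^{-1}\bx=g(E)+o(1),
\]
and $sq/\sigma_n>1$. For $\by:=(E-\bH)^{-1}\bx$ we obtain
\[
\by^\top\big(\bH+(s/\sigma_n)\bx\bx^\top-E\big)\by=(s/\sigma_n)q^2-q>0,
\]
whence $\lambda_0^{(2)}>\sigma_nE$. The complementary event contributes $O(n^{-1/2})$ to $\E\lambda_0^{(2)}$, because $\|\lambda_0^{(2)}\|_2\lesssim\sqrt n$ by the Frobenius norm bound. Thus $\liminf_n\E\lambda_0^{(2)}>2\sigma$, whereas $\E\lambda_0^{(1)}\to2\sigma$ by Lemma~\ref{l:mom}.

For fixed $m$ and finite $k^*$, the ergodic theorem gives $\bar\lambda_{m+k}\to\E\lambda_0^{(2)}$ almost surely as $k\to\infty$. By \eqref{e:D},
\[
\sup_{k\ge1}\frac{D_m(k)}{\omega_n}\ge\frac{n^{2/3}\sqrt m}{\omega_n}\big(\E\lambda_0^{(2)}-\E\lambda_0^{(1)}\big)-P_m(1).
\]
The right side tends to infinity in probability, since $\omega_n\le n^{o(1)}$. The normalizer involves only the training sample, so $V_m/\omega_n\convd J$ as before. This proves (b). \qed

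\subsection{Proofs of Lemmas \ref{l:mom} and \ref{l:var}}\label{ss:lem}

\noindent{\sc Proof of Lemma \ref{l:mom}:}
Take $(\bW,s,\bx)=(\bW_0,s_0^{(1)},\bx_0^{(1)})$, and let $s_*<\sigma$ be the largest point of the support of $\PR^{(1)}$. Fix $\eps\in(0,1/6)$ and put
\[
\eta:=n^{-2/3},\qquad E:=2+2n^\eps\eta,\qquad z:=E+\mathrm i\eta .
\]
Let $\Omega$ be the event \eqref{e:local}, with $D=4p$. On $\Omega$, each eigenvalue $\nu$ of $\bH$ satisfies $E-\nu\ge n^\eps\eta$, and so
\[
\frac1{E-\nu}=\Big(1+\frac{\eta^2}{(E-\nu)^2}\Big)\operatorname{Re}\frac1{z-\nu}\le(1+n^{-2\eps})\operatorname{Re}\frac1{z-\nu}.
\]
By the spectral theorem and $|g|\le1$, for large $n$,
\[
q:=\bx^\top(E-\bH)^{-1}\bx\le(1+n^{-2\eps})(1+n^{\eps-1/6}),\qquad\text{hence}\quad s_*q/\sigma_n\le1 .
\]
The Cauchy--Schwarz inequality gives $(\bx^\top\by)^2\le q\,\by^\top(E-\bH)\by$ for every $\by$. Therefore $0\le(s/\sigma_n)\bx\bx^\top\le E-\bH$ as quadratic forms, and
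\[
2-n^\eps\eta\le\lambda(\bH)\le\lambda\big(\bH+(s/\sigma_n)\bx\bx^\top\big)=\lambda_0^{(1)}/\sigma_n\le E .
\]
Since $\sigma_n=\sigma+O(1/n)$, this shows that $|\xi_0|\lesssim n^\eps$ on $\Omega$.

In general, $|\lambda_0^{(1)}|\le\sigma+(n^{-1}\sum_{i,j}w_{ij}^2)^{1/2}$, so $\|\xi_0\|_{2p}\lesssim n^{7/6}$. By H\"older's inequality,
\[
\|\xi_0\I\{\Omega^c\}\|_p\le\|\xi_0\|_{2p}\,\PR(\Omega^c)^{1/(2p)}\lesssim n^{7/6-2}.
\]
Thus $\|\xi_0\|_p\lesssim n^\eps$ for every small $\eps>0$. \qed

\medskip

\noindent{\sc Proof of Lemma \ref{l:var}:}
By \eqref{e:cov} and Lemma~\ref{l:mom}, the series defining $\omega_n^2$ converges absolutely and is at most $n^{o(1)}$. Take $\eps$ from Assumption~\ref{a:3}. Markov's inequality gives $\PR(\Lambda_0)\to1$, so $\beta:=\E[\xi_0\mid\Lambda_0]$ is defined, and $|\beta|\le n^\eps$. Write $Y_t=\xi_t-\beta-R_t$, where
\[
R_t:=\I\{\Lambda_t^c\}(\xi_t-\beta),\qquad |R_t|\le2|\xi_t|\,\I\{|\xi_t|\ge n^\eps\}\le2n^{-\eps}\xi_t^2 .
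\]
Lemma~\ref{l:mom} gives $\|R_0\|_4\le n^{-\eps+o(1)}$. Since $\E Y_t=0$,
\[
\Cov(\xi_0,\xi_h)-\E[Y_0Y_h]=\Cov(R_0,\xi_h)+\Cov(\xi_0-R_0,R_h).
\]
Summing over $h$ with the help of \eqref{e:cov}, we find
\[
|\omega_n^2-\tau^{(n)}|\lesssim\|R_0\|_4\big(\|\xi_0\|_4+\|R_0\|_4\big)\le n^{-\eps+o(1)}\to0 .
\]
The lower bound on $\omega_n$ now follows from Assumption~\ref{a:3}\,ii). \qed

\subsection{An auxiliary lemma}\label{ss:aux}

The joint cumulant of $Z_1,\ldots,Z_r$ is
\begin{equation}\label{e:defcum}
\kappa(Z_1,\ldots,Z_r)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}\E\prod_{i\in A}Z_i,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\ldots,r\}$. It is symmetric and multilinear, and $\kappa_r(Z)=\kappa(Z,\ldots,Z)$. It vanishes if its arguments split into two nonempty groups that are independent of each other.

\begin{lemma}[Cumulant bound]\label{l:cum}
Under Assumptions~\ref{a:1} and \ref{a:3}, for every $r\ge2$,
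\[
\sum_{t_2,\ldots,t_r\in\Z}\big|\kappa(X_0,X_{t_2},\ldots,X_{t_r})\big|\lesssim\|X_0\|_{4r}^r .
\]
\end{lemma}

\begin{proof}
Put $K:=\|X_0\|_{4r}$. Consider times $t_1\le\dots\le t_r$, and let $h=t_{j+1}-t_j$ be their largest gap. Replace $(X_{t_{j+1}},\ldots,X_{t_r})$ by a copy independent of $(X_{t_1},\ldots,X_{t_j})$. This turns $\kappa(X_{t_1},\ldots,X_{t_r})$ into zero. By H\"older's inequality, the moment indexed by $A$ in \eqref{e:defcum} is at most $K^{|A|}$ in absolute value, both before and after the replacement. By \eqref{e:cov}, it changes by
\[
\bigg|\Cov\bigg(\prod_{i\in A,\,i\le j}X_{t_i},\ \prod_{i\in A,\,i>j}X_{t_i}\bigg)\bigg|\lesssim a^{h/2}K^{|A|}.
\]
Hence $|\kappa(X_{t_1},\ldots,X_{t_r})|\lesssim a^{h/2}K^r$. At most $(2rh+1)^{r-1}$ tuples $(0,t_2,\ldots,t_r)$ have largest gap $h$ once they are put in order, and $\sum_{h\ge0}(2rh+1)^{r-1}a^{h/2}<\infty$.
\end{proof}

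\end{document}
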